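\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\W{\mathcal{W}}
\def\X{\mathfrak{X}}
\def\K{\mathbb{K}}
\def\Gen{\mathcal{A}}
\def\one{\mathbf{1}}
\def\eps{\epsilon}

\begin{document}

\begin{center}
{\Large\bf Dynamics for Gelfand-Tsetlin Patterns\\[4pt] with a Wall and Arbitrary Rates}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Warren and Windridge showed that the last particle of PushASEP with a wall moves like the rightmost of a family of non-colliding random walks, provided the jump rates come in reciprocal pairs. We find all the rates for which a representation of this kind exists. If particle $k$ jumps right at rate $\gamma_k$ and left at rate $\gamma_k^{-1}$, the condition is that the $\gamma_k$ can be listed in non-decreasing order of $|\log\gamma_k|$ with every second one at least $1$. In this case we construct blocking and pushing dynamics whose rows are non-colliding birth and death chains. If the condition fails, or if the product of the left and right rates varies between particles, then the last particle is not the rightmost particle of any ordered Markov chain on the half line in which particles take unit steps one at a time.
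\end{abstract}

{\bf Keywords: Gelfand-Tsetlin cone; conditioned Markov process; exclusion process; intertwining; Bernstein-Szeg\H{o} polynomials}

{\bf AMS Subject Classification:} Primary 60J27; Secondary 60K35, 42C05.

\section{Introduction}

A tagged particle in an exclusion process is not usually Markovian. For some special models, however, it has the same law as an extreme particle in a system of random walks conditioned not to collide \cite{OY}. One way to prove this is to build a process of interlacing particles that has the exclusion process along one edge and the conditioned walks in its bottom row \cite{W,BF14,WW}.

Warren and Windridge \cite[Theorem 2.3]{WW} did this for the PushASEP of \cite{BF08} with a wall at the origin. Their process lives on symplectic Gelfand-Tsetlin patterns, and its rows are Markov chains described by symplectic Schur functions. As they point out, the construction needs the rightward rates of the particles to be $q_1,q_1^{-1},q_2,q_2^{-1},\ldots$. This excludes even the case of identical particles with a non-zero drift.

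There are now many relatives of this construction. They include Brownian and orthogonal versions \cite{BFPSW,AOW,BK}, discrete time versions \cite{Def} and a $q$-deformation \cite{N}. Assiotis \cite{A18} allows general space dependent rates, and builds a growth process with a wall whose rows alternate between a birth and death chain and its Siegmund dual. Inhomogeneous pure birth models are treated in \cite{A23,AN}. For unpaired rates, FitzGerald \cite{F} found the transition probabilities and the invariant measure of PushASEP with a wall. He also identified the last particle \emph{at a fixed time} with the running maximum of a non-colliding walk without a wall; see \cite{FW,R} for the Brownian case. These results do not say whether the last particle is, as a process, the edge of a non-colliding system.

This paper answers that question for every choice of positive rates. We work in the non-negative Gelfand-Tsetlin cone
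\[
\K_n=\{(x^1,\ldots,x^n)\in\Z_+^1\times\cdots\times\Z_+^n:\ x^{k+1}_{j+1}\le x^k_j\le x^{k+1}_j\},
\]
numbering the particles in each row from the right:
\begin{center}
\begin{tabular}{ccccc}
 & & $x^1_1$ & & \\
 & $x^2_2$ & & $x^2_1$ & \\
$x^3_3$ & & $x^3_2$ & & $x^3_1$
\end{tabular}
\end{center}
A symplectic pattern is a point of $\K_n$ in which the last $\lfloor k/2\rfloor$ particles of row $k$ stay at the origin. The idea is to let these particles move as well, at modified rates. The rates are read off from the orthogonal polynomials of a Bernstein-Szeg\H{o} measure, possibly with atoms, and the construction works when the atoms are positive. We then show that this is the only case in which a representation exists.

Several ingredients are borrowed. The row by row intertwining argument is that of \cite{WW,RP}, and our two-row step is a version of the coupling of dual birth and death chains in \cite{A18}. Bernstein-Szeg\H{o} polynomials are classical \cite{Sz,GI}, and so are the Christoffel and Geronimus transformations that link consecutive rows \cite{SZ}. Our condition on the rates is a form of the parity rule for the eigenvalues and resonances of a Jacobi matrix \cite{DS}. What is new is the choice of chains that accommodates unpaired rates, and the proof that no other rates can be accommodated.

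\section{Description of dynamics and results}

Let $\W^m=\{z\in\Z^m: z_1\ge\cdots\ge z_m\ge0\}$. We extend $z\in\W^m$ by setting $z_j=0$ for $j>m$, and we call $\hat z_j=z_j-j+1$ the \emph{label} of particle $j$. We write $x\prec y$ if $y_1\ge x_1\ge y_2\ge x_2\ge\cdots$.

\subsection{PushASEP with a wall}

Fix positive rates $r_k,\ell_k$, $1\le k\le n$. PushASEP with a wall is the following Markov chain $0\le Y_1\le\cdots\le Y_n$ on the integers. Particle $k$ steps right at rate $r_k$, taking with it all particles of higher index on the same site. It steps left at rate $\ell_k$ unless $Y_k=Y_{k-1}$, where $Y_0=0$.

If $r_k\ell_k$ does not depend on $k$, then after rescaling time we may assume that
\begin{equation}\label{e:rates}
r_k=\gamma_k,\qquad \ell_k=v_k:=\gamma_k^{-1}.
\end{equation}
Put $\eps_k=\gamma_k+v_k$, which is an increasing function of $|\log\gamma_k|$. We call a list $(\gamma_1,\ldots,\gamma_n)$ \emph{admissible} if it can be reordered so that
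\begin{equation}\label{e:adm}
\eps_1\le\eps_2\le\cdots\le\eps_n\qquad\text{and}\qquad\gamma_2,\gamma_4,\gamma_6,\ldots\ge1 .
\end{equation}
In such an order every initial segment of the list is admissible too.

The \emph{reduced list} is obtained by deleting pairs of entries with product $1$ until no such pair remains.

\begin{lemma}\label{l:adm}
A list is admissible if and only if each entry $\gamma_i<1$ of its reduced list satisfies $\prod_{j\ne i}(\eps_j-\eps_i)>0$, the product being over the reduced list.
\end{lemma}

\begin{proof}
For $u<1$, let $n_-$ and $n_+$ be the multiplicities of $u$ and $1/u$, and let $n_0$ be the number of entries strictly between them. When the list is ordered by $\eps$, the entries $u^{\pm1}$ fill the $n_-+n_+$ places after the first $n_0$. At least $n_-$ of these places are odd exactly when $n_-\le n_++\one_{[n_0\text{ even}]}$. So admissibility means that this inequality holds for all $u<1$. Deleting a pair changes neither $n_--n_+$ nor the parity of $n_0$. In a reduced list containing $u$ we have $n_+=0$, and the inequality says that $n_-=1$ and $n_0$ is even.
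\end{proof}

To a reduced admissible list we attach the measure
\begin{equation}\label{e:mu}
\mu(d\lambda)=\frac{\sqrt{4-\lambda^2}\,\one_{[|\lambda|<2]}}{2\pi\prod_jv_j(\eps_j-\lambda)}\,d\lambda
+\sum_{i:\,\gamma_i<1}\frac{1-\gamma_i^2}{\prod_{j\ne i}v_j(\eps_j-\eps_i)}\,\delta_{\eps_i}(d\lambda).
\end{equation}
It is positive by Lemma \ref{l:adm}, and finite because at most one entry equals $1$.

\subsection{Dynamics on the cone}

Suppose that $(\gamma_1,\ldots,\gamma_k)$ is admissible for every $k\le n$. For $0\le k\le n$, let $g_k$ be the number of pairs deleted in reducing this list, and let $\mu_k$ be the measure \eqref{e:mu} of the reduced list. Row $k$ will have $m_k=k-g_k$ moving particles, and the rest stay at the origin. Note that $m_k-m_{k-1}\in\{0,1\}$.

For $s\ge1-m_k$, let $P^k_s$ be the monic orthogonal polynomial of degree $s+m_k-1$ for $\mu_k$, and let $\kappa_k(s)=1/\int(P^k_s)^2d\mu_k$. For $s\le -m_k$ both are set to zero. The three term recurrence reads
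\[
\lambda P^k_s=P^k_{s+1}+\alpha_k(s)P^k_s+\beta_k(s-1)P^k_{s-1},\qquad\beta_k(s)=\frac{\kappa_k(s)}{\kappa_k(s+1)} .
\]
For $k\ge1$ and $s\ge1-m_k$ define the rates
\begin{equation}\label{e:bd}
b_k(s)=\gamma_k\,\frac{\kappa_k(s)}{\kappa_{k-1}(s+1)},\qquad
d_k(s)=v_k\,\frac{\kappa_{k-1}(s)}{\kappa_k(s)},
\end{equation}
and put $b_k(s)=0$ for smaller $s$. We shall see in Lemma \ref{l:bs} that
\begin{equation}\label{e:free}
b_k(s)=\gamma_k\quad(s\ge0),\qquad d_k(s)=v_k\quad(s\ge1).
\end{equation}

The process $(\X(t);t\ge0)$ in $\K_n$ has $\X^k\in\W^{m_k}$, and we put $\X^0=0$. Each particle $\X^k_j$ with $j\le m_k$ has its own clocks. When its label is $s$, it behaves as follows.
\begin{itemize}
\item It attempts to step right at rate $b_k(s)$, and is blocked if $j>1$ and $\X^k_j=\X^{k-1}_{j-1}$. Whenever it moves right it pushes $\X^{k+1}_j$, if that particle was on the same site.
\item It attempts to step left at rate $d_k(s)$, and is blocked if $\X^k_j=\X^{k-1}_j$. Whenever it moves left it pushes $\X^{k+1}_{j+1}$, if that particle was on the same site.
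\end{itemize}
By \eqref{e:free}, the right hand edge $(\X^1_1,\ldots,\X^n_1)$ is PushASEP with a wall and rates \eqref{e:rates}.

For example, suppose $n=3$ and no pairs are deleted. Lemma \ref{l:toda} shows that, apart from jumps that are always blocked, only three rates differ from $\gamma_k$ and $v_k$:
\[
b_2(-1)=\gamma_2(1-v_1v_2),\quad d_3(-1)=v_3(1-v_1v_2),\quad b_3(-2)=\gamma_3(1-v_1v_3)(1-v_2v_3).
\]
As $\gamma_1\gamma_2\downarrow1$, the particles $\X^2_2$ and $\X^3_3$ freeze at the origin and the symplectic shape reappears.

To describe the rows, define
\[
W_k(y,x)=\prod_{j\le m_k}\ \prod_{s=\hat x_j}^{\hat y_j-1}b_k(s),\qquad
S^k_z=\sum\prod_{i=1}^kW_i(x^i,x^{i-1}),
\]
where $z\in\W^{m_k}$ and the sum is over $0=x^0\prec x^1\prec\cdots\prec x^k=z$ with $x^i\in\W^{m_i}$. These are Schur functions in which the weight of a box depends on its diagonal, as in Macdonald's ninth variation \cite{Mac}. They are strictly positive. Let $M_z$ be the probability distribution on patterns with bottom row $z$ that is proportional to the summand.

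Let $Q_k$ be the matrix on $\W^{m_k}$ whose non-zero off diagonal entries are
\[
Q_k(z,z+e_j)=\frac{S^k_{z+e_j}}{S^k_z},\qquad
Q_k(z,z-e_j)=\beta_k(\hat z_j-1)\frac{S^k_{z-e_j}}{S^k_z},
\]
whenever $z\pm e_j\in\W^{m_k}$, and whose diagonal is
\[
Q_k(z,z)=\sum_{j\le m_k}\alpha_k(\hat z_j)-E_k,\qquad E_k=\sum_{i\le k}(m_i-m_{i-1})\eps_i .
\]

\begin{theorem}\label{t:pattern}
Suppose $(\gamma_1,\ldots,\gamma_k)$ is admissible for every $k\le n$. Then $Q_n$ is a bounded conservative $Q$-matrix. If $\X(0)$ has distribution $M_z$ for some $z\in\W^{m_n}$, then $(\X^n(t);t\ge0)$ is a Markov chain with $Q$-matrix $Q_n$, started from $z$.
\end{theorem}

Under $M_z$ the first $k$ rows are distributed according to a mixture of measures of the same form, so every row is Markov.

The chain $Z^\dagger$ with $Q$-matrix $Q_n$ is a non-colliding system. Run $m_n$ independent birth and death chains with rates $b_n,d_n$, and kill them when two meet or when one leaves $\{s\ge1-m_n\}$. Let $\mathcal L$ be the resulting $Q$-matrix, viewed as acting on the labels $\hat z_j$, and put $h(z)=S^n_z/W_n(z,0)$. By \eqref{e:toda1} below,
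\[
Q_n(z,z')=\mathcal L(z,z')\frac{h(z')}{h(z)}+(m_n\eps_n-E_n)\one_{[z=z']} .
\]
Thus $h$ is a positive eigenfunction of $\mathcal L$, and $Z^\dagger$ is the corresponding Doob transform.

If $\gamma=(q_1,q_1^{-1},q_2,q_2^{-1},\ldots)$, then every reduced list has at most one entry and $m_k=\lceil k/2\rceil$. By Lemma \ref{l:bs} all the non-zero $\kappa_k(s)$ equal $1$. So $S^k$ is the symplectic Schur function, and Theorem \ref{t:pattern} becomes \cite[Theorem 2.3]{WW}. The theorem also covers, for instance, every list with all $\gamma_k\ge1$.

\subsection{The last particle for arbitrary rates}

From now on $Y$ starts with all its particles at the origin. To dispose of the order of the rates, we use a formula that holds whether or not they are admissible.

For a power series $f(w)$, put $Jf(w)=wf(w)+(f(w)-f(0))/w$. For $a\in\Z_+$, let $\Pi_af$ be the polynomial of degree less than $a+n$ that interpolates $f$ at the zeros of $w^a\prod_i(w-v_i)$, counted with multiplicity. These operators are bounded for the norm $\sum_r|f_r|\varrho^r$ on power series, where $\varrho>\max_i v_i$.

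\begin{theorem}\label{t:det}
Let $Y$ have rates \eqref{e:rates} with any $\gamma\in(0,\infty)^n$. For $0\le t_1\le\cdots\le t_T$ and $a_1,\ldots,a_T\in\Z_+$,
\[
\mathbb P\big(Y_n(t_i)\le a_i,\ 1\le i\le T\big)
=e^{-(\eps_1+\cdots+\eps_n)t_T}(\gamma_1\cdots\gamma_n)^{a_T}\det(F_{ij})_{i,j=1}^n,
\]
where $F_{ij}$ is the coefficient of $w^{i-1}$ in
\[
\Pi_0\,e^{t_1J}\,\Pi_{a_1}\,e^{(t_2-t_1)J}\cdots\Pi_{a_{T-1}}\,e^{(t_T-t_{T-1})J}\,w^{a_T+j-1}.
\]
In particular, the law of the process $Y_n$ is unchanged by permuting the $\gamma_k$.
\end{theorem}

The last assertion is a Burke type property. Its Brownian counterpart appears in \cite{R}.

By a \emph{one-step chain} we mean a time homogeneous, non-explosive Markov chain on $\W^m$, for some $m\ge1$, all of whose jumps have the form $z\to z\pm e_j$. Its rates may depend on the whole configuration in any way, and may vanish. A Doob transform of non-colliding birth and death chains on a half line is of this type, and so is any Markovian row in dynamics of the blocking and pushing kind. Our main result is the following.

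\begin{theorem}\label{t:main}
Let $Y$ be PushASEP with a wall and arbitrary positive rates $r_k,\ell_k$. The following are equivalent.
\begin{itemize}
\item[(i)] The process $Y_n$ has the same law as the rightmost particle of some one-step chain started from the origin.
\item[(ii)] The product $r_k\ell_k=c$ does not depend on $k$, and the list $\gamma_k=r_k/\sqrt c$ is admissible.
\end{itemize}
In this case one may take the chain with $Q$-matrix $\sqrt c\,Q_n$, formed from the $\gamma_k$ in the order \eqref{e:adm}. It is the only chain as in (i) for which every possible jump $z\to z\pm e_j$ has positive rate.
\end{theorem}

For $n=2$, admissibility means $\gamma_1\gamma_2\ge1$. For $n\ge2$ identical particles it means $\gamma\ge1$. It always fails when $n\ge2$ and all $\gamma_k<1$, which is the stationary regime studied in \cite{F}.

The first $k$ particles of $Y$ evolve autonomously. Applying Theorem \ref{t:main} to each $Y_k$, and Theorem \ref{t:pattern} for the converse, gives the exact range of the construction.

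\begin{corollary}
There is a process in $\K_n$, started from the origin, whose right hand edge is $Y$ and whose rows are all one-step chains, if and only if $r_k\ell_k=c$ is constant and $(r_1/\sqrt c,\ldots,r_k/\sqrt c)$ is admissible for every $k\le n$.
\end{corollary}

We also obtain a last passage identity. Let $\bar Z_k$ be independent walks that step right at rate $\gamma_k$ and left at rate $v_k$. A version of $Y$ is given by $Y_k(t)=\bar Z_k(t)+\sup_{s\le t}(Y_{k-1}(s)-\bar Z_k(s))$. Hence, for any admissible list, with $Z^\dagger$ the chain of Theorem \ref{t:main} started from the origin,
\[
\big(Z^\dagger_1(t);t\ge0\big)\overset{\mathrm{dist}}{=}
\Big(\sup_{0\le t_1\le\cdots\le t_{n+1}=t}\ \sum_{k=1}^n\big(\bar Z_k(t_{k+1})-\bar Z_k(t_k)\big);\ t\ge0\Big).
\]

\section{Proof of Theorem \ref{t:pattern}}

\subsection{Part I: The orthogonal polynomials}

For a list of length $L$, put $p(\zeta)=\prod_i(\zeta-v_i)$ and define polynomials in $\lambda$ by
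\begin{equation}\label{e:phi}
\phi_\sigma(\lambda)=\frac{\zeta^\sigma p(\zeta)-\zeta^{-\sigma}p(1/\zeta)}{\zeta-1/\zeta},
\qquad\lambda=\zeta+1/\zeta,\quad\sigma\in\Z .
\end{equation}
They satisfy $\lambda\phi_\sigma=\phi_{\sigma+1}+\phi_{\sigma-1}$. If $\sigma\ge0$ and $\sigma+L\ge1$, then $\phi_\sigma$ is monic of degree $\sigma+L-1$. We also record the identities
\begin{equation}\label{e:pp}
p(\zeta)p(1/\zeta)=\prod_jv_j(\eps_j-\lambda),\qquad
p'(v_i)p(\gamma_i)=(\gamma_i-v_i)\prod_{j\ne i}v_j(\eps_j-\eps_i).
\end{equation}

\begin{lemma}\label{l:bs}
Take a reduced admissible list of length $L$. If $\sigma\ge0$ and $\sigma+L\ge1$, then $\phi_\sigma$ is orthogonal in $L^2(\mu)$ to all polynomials of lower degree and has norm $1$. Consequently $\kappa_k(s)=1$ whenever $s\ge\max(0,1-m_k)$, and \eqref{e:free} holds.
\end{lemma}

\begin{proof}
Let $f$ be a polynomial of degree at most $\sigma+L-1$. Substitute $\lambda=\zeta+1/\zeta$, and use \eqref{e:pp} and the symmetry $\zeta\mapsto1/\zeta$. The integral of $f\phi_\sigma$ against the absolutely continuous part of $\mu$ becomes
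\[
\frac1{2\pi i}\oint_{|\zeta|=1}f(\zeta+1/\zeta)\,\frac{(1/\zeta-\zeta)\,\zeta^{\sigma-1}}{p(1/\zeta)}\,d\zeta .
\]
An entry equal to $1$ produces only a removable singularity on the contour.

Since $1/p(1/\zeta)=\zeta^L(1+O(\zeta))$, the residue at $0$ is the coefficient of $\lambda^{\sigma+L-1}$ in $f$. The other poles inside the contour are simple and lie at the entries $\gamma_i<1$, with residues
\[
-f(\eps_i)\,(1-\gamma_i^2)\,\gamma_i^\sigma/p'(v_i).
\]
Now $\phi_\sigma(\eps_i)=\gamma_i^\sigma p(\gamma_i)/(\gamma_i-v_i)$, so by \eqref{e:pp} the atom of $\mu$ at $\eps_i$ cancels this residue exactly. Thus $\int f\phi_\sigma\,d\mu$ is the coefficient of $\lambda^{\sigma+L-1}$ in $f$, which proves the first assertion.

For the second, take $L=k-2g_k$ and $\sigma=s+g_k$, so that $\phi_\sigma=P^k_s$.
\end{proof}

Fix $k\ge1$. For the rest of this section we drop the index $k$, and mark objects belonging to row $k-1$ with a prime.

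\begin{lemma}\label{l:toda}
We have
\begin{align}
\alpha(s)&=\eps-b(s)-d(s),&\beta(s)&=b(s)d(s+1),&&s\ge1-m,\label{e:toda1}\\
\alpha'(s)&=\eps-b(s-1)-d(s),&\beta'(s)&=b(s)d(s),&&s\ge1-m'.\label{e:toda2}
\end{align}
Moreover $b(-m)=0$, and $d(1-m)=0$ if $m=m'+1$.
\end{lemma}

\begin{proof}
The formulas for $\beta,\beta'$ and the last sentence follow from the definitions.

If $m=m'+1$, the reduced list gains the entry $\gamma$, and \eqref{e:mu} gives $\mu'=v(\eps-\lambda)\mu$. In this case put $(A,A')=(1,\lambda-\eps)$. If $m=m'$, the reduced list loses an entry $1/\gamma$, and $\mu=\gamma(\eps-\lambda)\mu'$. In this case put $(A,A')=(\lambda-\eps,1)$. Either way,
\[
A\mu'=-vA'\mu,\qquad AA'=\lambda-\eps .
\]
Also $AP_s$ is monic with the degree of $P'_{s+1}$, and $A'P'_s$ is monic with the degree of $P_s$.

It follows that $\int AP_sP'_t\,d\mu'=-v\int P_sA'P'_t\,d\mu$ vanishes for $1-m'\le t<s$, and equals $-v/\kappa(s)$ for $t=s\ge1-m'$. Similarly $\int A'P'_sP_t\,d\mu$ vanishes for $1-m\le t<s-1$, and equals $-\gamma/\kappa'(s)$ for $t=s-1\ge1-m$. Expanding in orthogonal polynomials, we get
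\begin{align*}
AP_s&=P'_{s+1}-d(s)P'_s\qquad(s\ge1-m),\\
A'P'_s&=P_s-b(s-1)P_{s-1}\qquad(s\ge1-m').
\end{align*}
Multiply the first relation by $A'$ and substitute the second. The coefficient of $P_s$ in $(\lambda-\eps)P_s$ is then seen to be $-b(s)-d(s)$. Likewise, multiplying the second by $A$ shows that the coefficient of $P'_s$ in $(\lambda-\eps)P'_s$ is $-d(s)-b(s-1)$.
\end{proof}

\subsection{Part II: Iterating from one row to the next}

We argue by induction on $k$, starting from the one point space $\W^0$ with $S^0=1$ and $Q_0=0$. Assume the theorem for $k-1$ rows. Since $S_y=\sum_{x\prec y}W(y,x)S'_x$, the formula
\[
\Lambda(y,x)=W(y,x)\,S'_x/S_y,\qquad x\in\W^{m'},\ x\prec y,
\]
defines a Markov kernel. Under $M_y$, row $k-1$ has law $\Lambda(y,\cdot)$, and given that it equals $x$, the first $k-1$ rows have law $M_x$. So row $k-1$ is a $Q'$-chain, independent of the clocks in row $k$.

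The last two rows therefore form a Markov chain. Its $Q$-matrix $\Gen$ is bounded and conservative, and has the following transitions from $(x,y)$, where $x_0=\infty$.
\begin{itemize}
\item $x\to x+e_j$ at rate $Q'(x,x+e_j)$, together with $y\to y+e_j$ if $y_j=x_j$.
\item $x\to x-e_j$ at rate $Q'(x,x-e_j)$, together with $y\to y-e_{j+1}$ if $y_{j+1}=x_j$.
\item $y\to y+e_j$ at rate $b(\hat y_j)$ if $y_j<x_{j-1}$, for $j\le m$.
\item $y\to y-e_j$ at rate $d(\hat y_j)$ if $y_j>x_j$, for $j\le m$.
\end{itemize}
We claim that for all $y\in\W^m$ and all $\bar x\prec\bar y$,
\begin{equation}\label{e:int}
Q(y,\bar y)\Lambda(\bar y,\bar x)=\sum_{x\prec y}\Lambda(y,x)\,\Gen((x,y),(\bar x,\bar y)).
\end{equation}
Summing \eqref{e:int} over $(\bar x,\bar y)$ shows that $Q$ is conservative. Its diagonal is bounded by \eqref{e:free} and \eqref{e:toda1}. Lemma \ref{l:rp} then completes the induction.

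To prove the claim, put $H(y,\bar y)=Q(y,\bar y)S_y/S_{\bar y}$, so that $H(y,y+e_j)=1$ and $H(y,y-e_j)=\beta(\hat y_j-1)$. Then \eqref{e:int} is equivalent to
\begin{equation}\label{e:int2}
H(y,\bar y)=\sum_{x\prec y}\frac{W(y,x)}{W(\bar y,\bar x)}\,\frac{S'_x}{S'_{\bar x}}\,\Gen((x,y),(\bar x,\bar y)).
\end{equation}
Both sides vanish unless $\bar y=y\pm e_j$ or $\bar y=y$.

\medskip
\emph{The case $\bar y=y+e_j$.} If $\bar x_j<\bar y_j$, the particle jumped by itself. Then $x=\bar x$, the ratio of the $W$'s is $1/b(\hat y_j)$, and the rate is $b(\hat y_j)$. If $\bar x_j=\bar y_j$, the particle was pushed. Then $x=\bar x-e_j$, the ratio of the $W$'s is $1$, and the rate is $S'_{\bar x}/S'_x$. In both cases the right hand side of \eqref{e:int2} is $1$.

\medskip
\emph{The case $\bar y=y-e_j$.} If $\bar x_{j-1}>\bar y_j$, the particle jumped by itself, $x=\bar x$, and the right hand side is $b(\hat y_j-1)d(\hat y_j)$. If $\bar x_{j-1}=\bar y_j$, it was pushed and $x=\bar x+e_{j-1}$. The ratio of the $W$'s is now $b(\hat y_j-1)/b(\hat y_j)$, and the rate is $\beta'(\hat y_j)S'_{\bar x}/S'_x$. By \eqref{e:toda2} the right hand side is again $b(\hat y_j-1)d(\hat y_j)$. This equals $\beta(\hat y_j-1)$ by \eqref{e:toda1}.

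\medskip
\emph{The case $\bar y=y$.} Write $s_j=\bar x_j-j+1$ for $j\le m'$. The term $x=\bar x-e_j$ occurs when $\bar x_j>y_{j+1}$, and contributes $b(s_j-1)$. The term $x=\bar x+e_j$ occurs when $\bar x_j<y_j$, and contributes $\beta'(s_j)/b(s_j)=d(s_j)$. Adding the term $x=\bar x$, the right hand side of \eqref{e:int2} is
\begin{multline*}
\sum_{j\le m'}\Big(\alpha'(s_j)+b(s_j-1)\one_{[\bar x_j>y_{j+1}]}+d(s_j)\one_{[\bar x_j<y_j]}\Big)-E'\\
-\sum_{j\le m}\Big(b(\hat y_j)\one_{[y_j<\bar x_{j-1}]}+d(\hat y_j)\one_{[y_j>\bar x_j]}\Big).
\end{multline*}
By \eqref{e:toda2}, the first summand equals
\[
\eps-b(\hat y_{j+1})\one_{[\bar x_j=y_{j+1}]}-d(\hat y_j)\one_{[\bar x_j=y_j]}.
\]
These indicators complement those in the second sum, with one exception at the wall. If $m=m'$, there is an extra term $b(\hat y_{m+1})=b(-m)$. If $m=m'+1$, the term $d(\hat y_m)\one_{[y_m=0]}$ is missing. Both vanish by Lemma \ref{l:toda}. The total is therefore
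\[
m'\eps-E'-\sum_{j\le m}\big(b(\hat y_j)+d(\hat y_j)\big)=\sum_{j\le m}\alpha(\hat y_j)-E=H(y,y).
\]
This proves \eqref{e:int}, and with it the theorem.\qed

\section{Proof of Theorem \ref{t:det}}

We transfer the $Q$-matrix $G$ of $Y$ to the exterior power $\bigwedge^n\R[\lambda]$. The treatment of blocked and pushed jumps follows the verification of the transition probabilities in \cite{BF08,F}.

Let $\phi^k_s$ be the polynomial \eqref{e:phi} for the list $(\gamma_1,\ldots,\gamma_k)$, without any reduction. Then
\begin{equation}\label{e:step}
\phi^k_s=\phi^{k-1}_{s+1}-v_k\phi^{k-1}_s,\qquad\phi^0_0=0 .
\end{equation}
Identify $\R[\lambda]$ linearly with $\R[w]$ by $\phi^0_{r+1}\leftrightarrow w^r$, $r\ge0$. This preserves degrees, turns multiplication by $\lambda$ into $J$, and sends $\phi^n_s$ to $w^{s-1}\prod_i(w-v_i)$ for $s\ge1$. So $\Pi_a$ fixes the polynomials of degree less than $a+n$, and kills $\phi^n_s$ for $s>a$.

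For $y\in\Z^n$, and for $f$ a finitely supported function on the state space of $Y$, put
\[
\Phi(y)=\gamma_1^{y_1}\cdots\gamma_n^{y_n}\ \phi^1_{y_1}\wedge\cdots\wedge\phi^n_{y_n},\qquad
\iota(f)=\sum_yf(y)\Phi(y).
\]
Let $\hat J$ be the sum of $n$ copies of $J$, one acting on each factor. Then
\begin{equation}\label{e:JPhi}
\hat J\Phi(y)=\sum_k\big(v_k\Phi(y+e_k)+\gamma_k\Phi(y-e_k)\big),
\end{equation}
and \eqref{e:step} gives
\begin{equation}\label{e:bc}
v_k\Phi(y+e_k)=v_{k+1}\Phi(y)\qquad\text{whenever }y_k=y_{k+1}.
\end{equation}

Let $y$ be a state of $Y$, and consider the terms of \eqref{e:JPhi} in turn.
\begin{itemize}
\item If $y+e_k$ is a state, then $v_k\Phi(y+e_k)=G(y+e_k,y)\Phi(y+e_k)$. If not, the term equals $v_{k+1}\Phi(y)$ by \eqref{e:bc}.
\item If $y_k>0$, let $i$ be the least index with $y_i=y_k$, and let $y'=y-e_i-\cdots-e_k$. Repeated use of \eqref{e:bc} gives $\gamma_k\Phi(y-e_k)=\gamma_i\Phi(y')=G(y',y)\Phi(y')$. Every rightward transition into $y$ arises in this way exactly once.
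\item If $y_1=0$, then $\gamma_1\Phi(y-e_1)=v_1\Phi(y)$, because $\phi^1_{-1}=v_1$ and $\phi^1_0=1$.
\item If $y_k=0$ and $k\ge2$, then $\Phi(y-e_k)=0$. Indeed, $\phi^k_{-1}$ has degree at most $k-2$, so it lies in the span of $\phi^1_0,\ldots,\phi^{k-1}_0$.
\end{itemize}
With $\mathcal E=\sum_k\eps_k$ and $y_0=0$, we have $G(y,y)=-\mathcal E+\sum_kv_k\one_{[y_k=y_{k-1}]}$. Hence $(\hat J-\mathcal E)\Phi(y)=\sum_{y'}G(y',y)\Phi(y')$. This gives the first of the two identities
\begin{equation}\label{e:conj}
\iota(Gf)=(\hat J-\mathcal E)\,\iota(f),\qquad
\iota(\one_{[y_n\le a]}f)=\big(\textstyle\bigwedge^n\Pi_a\big)\iota(f),
\end{equation}
and the second follows from the description of $\Pi_a$ above. Taking $a=0$ shows that $f(0)$ is the coefficient of $\Phi(0)=1\wedge w\wedge\cdots\wedge w^{n-1}$ in $(\bigwedge^n\Pi_0)\iota(f)$.

It remains to compute $\iota(\one_{[y_n\le a]})$. By \eqref{e:step},
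\[
\sum_{s=y_{k-1}}^a\gamma_k^s\phi^k_s=\gamma_k^a\phi^{k-1}_{a+1}-\gamma_k^{y_{k-1}-1}\phi^{k-1}_{y_{k-1}} .
\]
The last term is killed by the preceding factor in the wedge product, or is zero if $k=1$. Summing over $y_n,y_{n-1},\ldots,y_1$ in that order gives
\[
\iota(\one_{[y_n\le a]})=(\gamma_1\cdots\gamma_n)^a\,\phi^0_{a+1}\wedge\cdots\wedge\phi^{n-1}_{a+1}
=(\gamma_1\cdots\gamma_n)^a\,w^a\wedge\cdots\wedge w^{a+n-1}.
\]

The probability in the theorem is the value at $0$ of
\[
e^{t_1G}\one_{[y_n\le a_1]}e^{(t_2-t_1)G}\cdots e^{(t_T-t_{T-1})G}\one_{[y_n\le a_T]}.
\]
Both this and the claimed formula are entire functions of the time increments. Since $e^{t\hat J}=\bigwedge^ne^{tJ}$, the identities \eqref{e:conj} show that their Taylor coefficients agree. Finally, the formula is symmetric in the $\gamma_k$, because each $\Pi_a$ is.\qed

\section{Proof of Theorem \ref{t:main}}

Suppose (ii) holds, and rescale time so that $c=1$. By Theorem \ref{t:det} we may put the rates in the order \eqref{e:adm}. Then Theorem \ref{t:pattern} with $z=0$ gives (i), with the chain $Q_n$.

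For the converse, call the position of the rightmost particle the \emph{height}. Write the $Q$-matrix of $Y$, or of a one-step chain, as $U+D+N$. Here $U$ contains the jumps that raise the height, $D$ those that lower it, and $N$ all other entries, including the diagonal. Let $\delta$ be the row vector of unit mass at the origin, and $\one$ the constant function. By Lemma \ref{l:words}, (i) implies that
\begin{equation}\label{e:words}
\delta B\one\ \text{ is the same for both chains, for every product $B$ of the matrices $U,D,N$.}
\end{equation}
We assume this in Parts I and II.

\subsection{Part I: The products $r_k\ell_k$ are equal}

We may suppose that $n\ge2$. For $1\le a\le K$, let $\nu_a=\delta U^aNU^{K-a}$. In a one-step chain, every $\nu_a$ is carried by the two states $(K,0,0,\ldots)$ and $(K,1,0,\ldots)$. So by \eqref{e:words} the matrix
\begin{equation}\label{e:rank}
\big(\nu_aD^{K-b}\one\big)_{1\le a\le K,\ 0\le b\le K}
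\end{equation}
has rank at most $2$ for $Y$ as well. We now compute it for $Y$.

Encode a state of height $a$ as the word $\mathbf i=(i_1\le\cdots\le i_a)$ in which the letter $k$ appears $y_k-y_{k-1}$ times. A right jump of particle $k$ replaces the first letter greater than $k$ by $k$, or appends $k$ if there is no such letter. A left jump of particle $k<n$ replaces a letter $k$ by $k+1$. In particular $\delta U^a(\mathbf i)=r_{\mathbf i}:=r_{i_1}\cdots r_{i_a}$.

There are three kinds of contribution to $\delta U^aN(\mathbf i)$.
\begin{itemize}
\item For each $j>i_1$, exactly one right jump leads to $\mathbf i$ by replacing a letter $j$. It is the jump of particle $k$, where $k$ is the largest letter of $\mathbf i$ below $j$. It contributes $r_{\mathbf i}r_j$.
\item For each letter $k\ge2$ present in $\mathbf i$, a left jump of particle $k-1$ contributes $r_{\mathbf i}r_{k-1}\ell_{k-1}/r_k$.
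\item The diagonal contributes $-r_{\mathbf i}\big(\sum_jr_j+\sum_k\ell_k\big)$, the second sum being over the letters present in $\mathbf i$.
\end{itemize}
Put $\eta_1=-\ell_1$ and $\eta_k=(r_{k-1}\ell_{k-1}-r_k\ell_k)/r_k$ for $k\ge2$. As $U$ only appends letters, for a word $\mathbf i$ of length $K$ we get
\[
\nu_a(\mathbf i)=r_{\mathbf i}\Big(-\sum_{j\le i_1}r_j+\sum_{k\in\{i_1,\ldots,i_a\}}\eta_k\Big),\qquad
(\nu_{a+1}-\nu_a)(\mathbf i)=r_{\mathbf i}\,\eta_{i_{a+1}}\one_{[i_a<i_{a+1}]} .
\]

At height $K$ we have $D^{K-b}\one=\ell_n^{K-b}\one_{[y_{n-1}\le b]}$. Row and column operations on \eqref{e:rank} therefore show that the matrix
\[
C_{ab}=(\nu_{a+1}-\nu_a)\{y_{n-1}=b\},\qquad1\le a<K,\quad1\le b\le K,
\]
has rank at most $2$. Since $y_{n-1}$ is the number of letters less than $n$, we have $C_{ab}=0$ for $b<a$. Writing $h_a$ for the complete symmetric polynomial of degree $a$, the diagonal is
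\[
C_{aa}=\eta_nr_n^{K-a}h_a(r_1,\ldots,r_{n-1}).
\]
Taking $K\ge4$ forces $\eta_n=0$. The diagonal then vanishes, and
\[
C_{a,a+1}=r_n^{K-a-1}\sum_{k=2}^{n-1}r_k\eta_k\,h_a(r_1,\ldots,r_{k-1}).
\]
As $K$ is arbitrary, this sum is non-zero for at most two values of $a\ge1$. So its generating function
\[
\sum_{k=2}^{n-1}r_k\eta_k\prod_{j<k}(1-r_ju)^{-1}
\]
is a polynomial in $u$. It tends to $0$ at infinity, so it is identically zero. The products in it have denominators of distinct degrees, and hence are linearly independent. Thus $\eta_2=\cdots=\eta_n=0$, as required.

\subsection{Part II: The rates are admissible}

By Part I we may assume \eqref{e:rates}. We look at excursions from the origin that stay at height $1$. Restrict $N$ to that height, and define the rational function
\[
R(\theta)=\delta U(\theta-N)^{-1}D\one .
\]
Expanding at $\theta=\infty$ and using \eqref{e:words}, we see that $R$ is the same for both chains.

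In a one-step chain, the states of height $1$ are $(1,\ldots,1,0,\ldots,0)$. On them $N$ is tridiagonal, with non-negative off diagonal entries. Only the state $(1,0,\ldots,0)$ is adjacent to the origin, so $R$ is a non-negative multiple of a corner entry of the resolvent. That entry depends on the off diagonal entries only through the products of opposite pairs. We may therefore replace $N$ by a real symmetric matrix, as in the spectral theory of \cite{KM}. It follows that
\begin{equation}\label{e:herglotz}
R(\theta)=\sum_j\frac{\omega_j}{\theta-\theta_j},\qquad\omega_j\ge0,\quad\theta_j\in\R .
\end{equation}

Now consider $Y$. For $0\le j<n$, let $u_j$ be the value of $(\theta-N)^{-1}D\one$ at the state of height $1$ with $j$ particles at the origin. Put $u_n=1$, $\sigma_j=\sum_{i\le j}\gamma_iu_{i-1}$ and $\Gamma=\sum_i\gamma_i$. Then $R=\sigma_n$, and the resolvent equation reads
\[
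(\theta+\Gamma+v_{j+1})u_j=v_{j+1}u_{j+1}+\sigma_j,\qquad0\le j<n .
\]
Write $\theta+\Gamma=-\lambda$ and $\lambda=\zeta+1/\zeta$. The equations become
\[
u_{j+1}=u_j-\gamma_{j+1}(\lambda u_j+\sigma_j),\qquad\sigma_{j+1}=\sigma_j+\gamma_{j+1}u_j ,
\]
and these combine to give
\[
u_{j+1}+\zeta^{\mp1}\sigma_{j+1}=(1-\gamma_{j+1}\zeta^{\pm1})(u_j+\zeta^{\mp1}\sigma_j).
\]
Iterating from $\sigma_0=0$ and dividing one identity by the other,
\[
\frac{1+R/\zeta}{1+\zeta R}=\prod_{i=1}^n\frac{\zeta-v_i}{1/\zeta-v_i}.
\]
A pair of entries with product $1$ contributes a factor $\zeta^2$. Suppose the reduction deletes $g$ pairs, and let $p$ be the polynomial of the reduced list. Solving for $\rho(\lambda)=-R(-\lambda-\Gamma)$, we find
\[
\rho(\zeta+1/\zeta)=\frac{\zeta-V(\zeta)}{1-\zeta V(\zeta)},\qquad
V(\zeta)=\zeta^{2g+1}\frac{p(\zeta)}{p(1/\zeta)} .
\]

Let $\gamma_i<1$ be an entry of the reduced list. Then $p(v_i)=0$, while $p(\gamma_i)\ne0$ because the list is reduced. So $V(v_i)=0$, and $\rho(\zeta+1/\zeta)$ is regular at $\zeta=v_i$, with derivative
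\[
1+(v_i^2-1)V'(v_i).
\]
By \eqref{e:herglotz}, $\rho'\le0$ at every real point that is not a pole. Also $\zeta+1/\zeta$ is increasing for $\zeta>1$. Hence $V'(v_i)<0$, which means that $p'(v_i)p(\gamma_i)<0$. By \eqref{e:pp} this says that $\prod_{j\ne i}(\eps_j-\eps_i)>0$. Lemma \ref{l:adm} now shows that the list is admissible, and (ii) is proved.

\subsection{Part III: Uniqueness}

Every possible jump of $Q_n$ has positive rate. Let $Q$ and $\tilde Q$ be two one-step chains with this property, on $\W^m$ and $\W^{\tilde m}$, whose heights have the same law. Work on the disjoint union of the two state spaces. Let $\mathcal B$ be the algebra generated by $Q\oplus\tilde Q$ and the diagonal indicator matrices of the sets $\{z_1=a\}$. By Lemma \ref{l:words}, for each $B\in\mathcal B$ the function $B\one$ takes the same value at the two origins.

We claim that $\mathcal B$ contains the indicator of every set $I=\{z_1=a_1,\ldots,z_j=a_j\}$. This holds for $j=1$. Suppose it holds for some $j$. Multiplying $Q\oplus\tilde Q$ on both sides by such indicators isolates the jumps of particle $j$. For $0\le b<a_j$, start in $I$ and compose $a_j-b$ left jumps of particle $j$ with the same number of right jumps. The result is a diagonal matrix in $\mathcal B$, and its support is the finite set $I\cap\{z_{j+1}\le b\}$. A suitable polynomial in this matrix, without constant term, is the indicator of that set. Taking differences proves the claim for $j+1$.

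With $j=\max(m,\tilde m)$, the claim lets us prescribe the entire configuration after each jump. So the product of the rates along any path from the origin is the same for $Q$ and $\tilde Q$, where it is read as zero if the path leaves the state space. Every state can be reached along a path with positive rates. Hence $m=\tilde m$ and $Q=\tilde Q$.\qed

\appendix

\section{Two lemmas on functions of Markov chains}

The first lemma is the criterion of Rogers and Pitman \cite{RP} in the case of bounded rates.

\begin{lemma}\label{l:rp}
Let $\Gen$ and $Q$ be bounded conservative $Q$-matrices on countable sets $\mathcal V$ and $\mathcal U$, and let $\varphi:\mathcal V\to\mathcal U$. Let $\Lambda$ be a Markov kernel from $\mathcal U$ to $\mathcal V$ such that $\Lambda(u,\cdot)$ is carried by $\varphi^{-1}(u)$ and $Q\Lambda=\Lambda\Gen$. Then the image under $\varphi$ of the $\Gen$-chain with initial law $\Lambda(u,\cdot)$ is the $Q$-chain started from $u$.
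\end{lemma}

\begin{proof}
All the matrices are bounded operators for the supremum norm, so $e^{tQ}\Lambda=\Lambda e^{t\Gen}$. Also $\Lambda\big((f\circ\varphi)\,g\big)=f\,\Lambda g$ for bounded $f$ and $g$. Using these identities alternately,
\[
\Lambda e^{s_1\Gen}(f_1\circ\varphi)\cdots e^{s_T\Gen}(f_T\circ\varphi)=e^{s_1Q}f_1\cdots e^{s_TQ}f_T .
\]
This is the required equality of finite dimensional distributions.
\end{proof}

\begin{lemma}\label{l:words}
Consider a non-explosive Markov chain with initial law $\delta$ and an integer valued height function. Suppose that there are finitely many states of each height, and that a jump changes the height by at most one. Split the $Q$-matrix as $U+D+N$ according to the change in height. Then the law of the height process determines $\delta B\one$ for every product $B$ of $U$, $D$ and $N$, provided $\delta$ is a point mass.
\end{lemma}

\begin{proof}
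Fix $B_1,\ldots,B_T\in\{U,D\}$. Consider the event that up to time $s_0+\cdots+s_T$ the height makes exactly these jumps, at times $s_0,\ s_0+s_1,\ \ldots,\ s_0+\cdots+s_{T-1}$. Its density with respect to the jump times is
\[
\delta\,e^{s_0N}B_1e^{s_1N}\cdots B_Te^{s_TN}\one .
\]
Only finite matrices are involved, so this is an entire function of $s_0,\ldots,s_T$, and it is determined by the law of the height process. Its derivatives at zero are the numbers $\delta N^{k_0}B_1N^{k_1}\cdots B_TN^{k_T}\one$.
\end{proof}

\end{document}
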